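\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Dcris}{\mathbb{D}_{\rm cris}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal{H}}
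\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Selmer ranks at non-ordinary primes]{Selmer ranks of abelian varieties in $\Zp$-extensions at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A/\QQ$ be an abelian variety with good reduction and full symplectic local monodromy at an odd prime $p$, and let $F/\QQ$ be a Galois extension in which $p$ splits completely. Suppose that $\Sha(A/F)[p^\infty]$ is finite and that independent points of $A(F)$ have independent $p$-adic logarithms. We prove that the Selmer corank of $A$ is bounded along the cyclotomic $\Zp$-extension of $F$. Under a transversality condition on the Hodge filtration, we prove the same along every $\Zp$-extension with non-trivial transfer to $\QQ$. When $F$ is imaginary quadratic, these are all the $\Zp$-extensions but the anticyclotomic one, where we bound the growth number. This establishes Mazur's finite generation conjecture, and the non-anticyclotomic part of his growth number conjecture, under hypotheses that involve no layer of the tower. The rank of $A(F)$ may be as large as $\dim A$, and we use neither modularity nor Euler systems. The main ingredient is a Zariski density theorem for the Bloch--Kato subspaces in a tower, which we deduce from an action of Adams operations on local Iwasawa cohomology.
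\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $A/\QQ$ is a polarized abelian variety with good reduction at $p$. Let $E\subset{\rm End}^0_\QQ(A)$ be a totally real field fixed by the Rosati involution; the main case is $E=\QQ$. Let $L$ be the completion of $E$ at a prime above $p$, and put
\[
V=V_p(A)\otimes_{E\otimes\Qp}L,\qquad D=\Dcris(V|_{G_{\Qp}}),\qquad \dim_LV=2g .
\]
The polarization gives alternating forms on $V$ and on $D$.

Let $F/\QQ$ be a finite Galois extension in which $p$ splits completely. Let $F_\infty=\bigcup F_n$ be a $\Zp$-extension of $F$, whose Galois group $\Gamma$ has topological generator $\gamma$. For $v\mid p$, define $c_v\in\Qp$ by requiring that an element $\sigma$ of the inertia group at $v$ has image $\gamma^{c_v\log_p\chi_\cyc(\sigma)}$ in $\Gamma$. The sum $\sum_vc_v$ is non-zero exactly when the composite of the transfer $G_\QQ^{\rm ab}\to G_F^{\rm ab}$ with $G_F^{\rm ab}\to\Gamma$ is non-trivial. We call $F_\infty$ \emph{evenly ramified} if the non-zero $c_v$ all have the same valuation. The cyclotomic extension is evenly ramified and has $\sum c_v\ne0$. For a character $\chi$ of $\Gamma$, we write $V_\chi=V\otimes\chi^{-1}$. ``Almost all $\chi$'' means all but finitely many characters of finite order.

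Mazur asked in \cite{Maz72} whether the Mordell--Weil group of an abelian variety is finitely generated over the cyclotomic $\Zp$-extension. His growth number conjecture \cite[\S18]{Maz83} predicts bounded rank along every $\Zp$-extension of an imaginary quadratic field, except possibly the anticyclotomic one. It was stated for elliptic curves at ordinary primes, and extended to supersingular primes in \cite{LS}. For modular abelian varieties over abelian fields, the first question is answered by Kato \cite{Kato} and Rohrlich \cite{Roh}. The growth number conjecture is studied for elliptic curves in \cite{GHKL,KL,KMS}, under hypotheses on $p$-adic heights or Iwasawa invariants.

At non-ordinary primes the usual route goes through signed Selmer groups. B\"uy\"ukboduk and Lei \cite{BL} show that these are cotorsion for modular forms over imaginary quadratic fields, provided that a signed Beilinson--Flach $p$-adic $L$-function is non-zero. For supersingular abelian varieties, Lei--Ponsinet \cite{LP} and Dion--Ray \cite{DR} bound Mordell--Weil ranks by \emph{assuming} that signed Selmer groups are cotorsion, together with conditions on Coleman maps or on Frobenius. Our purpose is to bound the classical Selmer groups directly, with no assumption on any Iwasawa module.

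The hypotheses below are stated at the end of this introduction. The local one, \textbf{(H.Mon.)}, says that the image of $G_{\Qp}$ is as large as possible.

\begin{theorem}\label{thm:A}
Assume \textup{\textbf{(H.Mon.)}}, \textup{\textbf{(H.Inj.)}} and \textup{\textbf{(H.Orth.)}}. Let $F_\infty/F$ be a $\Zp$-extension with $\sum_vc_v\neq0$. If it is not evenly ramified, assume also \textup{\textbf{(H.Tr.)}}. Then
\[
H^1_f(F,V_\chi)=0\qquad\text{for almost all }\chi .
\]
In particular, $\dim_LH^1_f(F_n,V)$ and the rank of $A(F_n)$ are bounded independently of $n$.
\end{theorem}

\begin{corollary}\label{cor:A}
Let $E=\QQ$ and assume \textup{\textbf{(H.Mon.)}}. Suppose that $\Sha(A/F)[p^\infty]$ is finite, and that for some $v\mid p$ the closure of $A(F)$ in $A(F_v)$ has dimension equal to the rank of $A(F)$. Then the corank of ${\rm Sel}_{p^\infty}(A/F_n)$ is bounded and $A(F_\infty)$ is finitely generated, for every evenly ramified $\Zp$-extension with $\sum c_v\ne0$, and in particular for the cyclotomic one. Under \textup{\textbf{(H.Tr.)}}, this holds for every $\Zp$-extension with $\sum c_v\ne0$.
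\end{corollary}

\begin{remark}
Some condition on $\sum c_v$ is needed. The sum vanishes whenever $F_\infty$ is dihedral over a subfield of index two in $F$, and in such towers a root number can force the rank to grow. The condition on the closure of $A(F)$ is automatic in rank at most one, and it can only hold in rank at most $\dim A$.
\end{remark}

Now let $F=K$ be imaginary quadratic, with $(p)=\p\p^c$. The $\Zp$-extensions of $K$ are parametrized by $(c_\p:c_{\p^c})\in\mathbb{P}^1(\Qp)$, and the anticyclotomic one is $(1:-1)$. Let $r^\pm$ be the dimensions of the eigenspaces $H^1_f(K,V)^\pm$ of complex conjugation.

\begin{theorem}\label{thm:B}
Assume \textup{\textbf{(H.Mon.)}}, and that each of $H^1_f(K,V)^\pm$ injects into $H^1(K_\p,V)$.
\begin{enumerate}[(i)]
\item If $c_\p/c_{\p^c}\in\Zp^\times\setminus\{-1\}$, then $H^1_f(K,V_\chi)=0$ for almost all $\chi$.
\item For the anticyclotomic extension, $\dim H^1_f(K,V_\chi)\le|r^+-r^-|$ for almost all $\chi$.
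\item Under \textup{\textbf{(H.Inj.)}} and \textup{\textbf{(H.Tr.)}}, the conclusion of \textup{(i)} holds for every $\Zp$-extension of $K$ other than the anticyclotomic one.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) allow Selmer rank up to $2g$ over $K$. For modular forms, their hypotheses follow from analytic ones.

\begin{corollary}\label{cor:B}
Let $f$ be a newform of weight two and trivial character, of level prime to $p$. Suppose that $a_p(f)$ is non-zero and is not a unit in $L$, and that $L(f,s)$ and $L(f\otimes\epsilon_K,s)$ each vanish to order at most one at $s=1$. Then \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:B} hold for $A=A_f$.
\end{corollary}

The proofs rest on a local result, Theorem~\ref{thm:density}. As $\chi$ varies in any infinite set, the Bloch--Kato subspaces $H^1_f(\Qp,V_\chi)$ are Zariski dense in a Lagrangian Grassmannian over the fraction field of the Iwasawa algebra. The reason is that $\gamma\mapsto\gamma^a$ acts on local Iwasawa cohomology and permutes these subspaces, and that weak admissibility leaves very few invariant subvarieties. It follows that we may bound the Selmer groups using \emph{any} Lagrangian subspace of $D$ as local condition, and not only a Frobenius-stable one. Each choice gives a $p$-adic height pairing over $F$. We then choose the Lagrangian so that the height is dominated by a pairing of logarithms, and is therefore non-degenerate.

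\begin{remark}
Several ideas are borrowed. The comparison of zeros with growth in \S\ref{S:invariant} is modelled on the work of Perrin-Riou \cite{PR00} and Berger \cite{Ber05} on universal norms. For $g=1$, the module $\cM$ of \S\ref{S:adams} is essentially the one described by Sprung \cite{Spr}. The construction of heights in \S\ref{S:heights}, and the fact that two heights differ by a pairing of logarithms, go back to Perrin-Riou \cite{PR92,PR93}. The use of a non-degenerate height to control a family of $\Zp$-extensions appears in \cite{KL}. Playing Zariski density of a $p$-adic period map against a global constraint is the strategy of Lawrence--Venkatesh \cite{LV}.
\end{remark}

\begin{remark}
We do not prove Mazur's conjectures in full. Hypothesis \textup{\textbf{(H.Mon.)}} excludes ordinary primes and elliptic curves with $a_p=0$. We do not know how to remove the hypotheses on the Selmer group over $F$, and we verify them here only in the setting of Corollary~\ref{cor:B}. We make no claim about complex $L$-values.
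\end{remark}

\subsection*{Notation and hypotheses}
We fix a prime $v_0\mid p$ of $F$ and consider the following conditions.

\medskip\noindent\textbf{(H.Mon.)} The Zariski closure of the image of $G_{\Qp}$ in ${\rm GL}(V)$ contains $\Sp(V)$.

\medskip\noindent\textbf{(H.Tr.)} $\Fil^0D\cap\vp^j\Fil^0D=0$ for all $j\ge1$.

\medskip\noindent\textbf{(H.Inj.)} The map $H^1_f(F,V)\to H^1(F_{v_0},V)$ is injective.

\medskip\noindent\textbf{(H.Orth.)} $H^1_f(F,V)$ carries a non-degenerate symmetric bilinear form invariant under $\Gal(F/\QQ)$.

\medskip\noindent
Hypothesis \textbf{(H.Mon.)} is in force until \S\ref{S:criteria}, where we give criteria for it. Since $\Sp(V)$ is connected and perfect, \textbf{(H.Mon.)} persists for open subgroups of $G_{\Qp}$, and $V$ has no invariants over $\Qp^{\rm ab}$.

We normalize $D$ so that $\Fil^{-1}D=D$ and $\Fil^1D=0$. The subspace $\Fil^0D$ is Lagrangian for the form $[\ ,\ ]$ on $D$, and $[\vp a,\vp b]=p^{-1}[a,b]$. The \emph{slope $h$ part} of a tensor power of $D$ is the summand on which the eigenvalues of $\vp$ have valuation $-h$. We put
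\[
\psi=(1-\vp)(1-p^{-1}\vp^{-1})^{-1},\qquad D_0=\psi(\Fil^0D).
\]
By the Weil bounds, $\psi$ is defined and invertible. The adjoint of $\vp$ is $p^{-1}\vp^{-1}$, so $\psi$ is symplectic and $D_0$ is Lagrangian.

\section{Logarithm maps and Adams operations}

\subsection{$p$-adic power series}
Put $X=\gamma-1$ and $t=\log(1+X)$. Let $\cH\subset L[[X]]$ be the ring of series that converge on the open unit disc, and let $\Lambda=\cO_L[[X]][1/p]$. Their fraction fields are denoted by $\cF$ and $\cK$. We regard elements of $\cH$ as functions of characters of $\Gamma$. For a $\Lambda$-module $M$, we write $M(\chi)$ for its fibre at $\chi$. The trivial character is $\one$.

Let $\|\cdot\|_n$ be the supremum norm on the disc $|X|\le p^{-1/(p^{n-1}(p-1))}$; it is multiplicative. We say that $f\in\cH$ has \emph{order $h$} if $\|f\|_n=O(p^{hn})$. For $a\in\Zp^\times$, the \emph{Adams operation} $[a]$ is the automorphism of $\cH$ given by $([a]f)(\chi)=f(\chi^a)$. It preserves $\Lambda$ and each $\|\cdot\|_n$. We write $f^\iota=[-1]f$, so that $t^\iota=-t$.

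\begin{lemma}\label{lem:series}
\begin{enumerate}[(i)]
\item If $f$ has order $1$ and vanishes at almost all $\chi$, then $f\in t\cK$.
\item Let $f\ne0$ have order $h$, and let $(i_n)$ be a bounded sequence of non-negative integers. Suppose that for large $n$, $f$ vanishes to order at least $i_n$ at every character of order $p^n$. Then $\limsup_n\frac1n\sum_{m\le n}i_m\le h$.
\item If $a\in\Zp^\times$ has infinite order and $f\in\cF$ is fixed by $[a]$, then $f\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_m$ be the $p^m$-th cyclotomic polynomial evaluated at $1+X$. Then $t=X\prod_{m\geq1}\Phi_m/p$. The norm $\|\Phi_m/p\|_n$ equals $p^{1-p^{m-n}}$ for $m\le n$, and $1$ for $m>n$. Hence $\|t\|_n\asymp p^n$. In (i), a non-zero polynomial multiple of $f$ is divisible by $t$, and the quotient is bounded.

In (ii), we may divide by a power of $X$ and assume that $f(\one)\ne0$. The quotient of $f$ by $\prod_{m_0\le m\le n}(\Phi_m/p)^{i_m}$ lies in $\cH$ and has constant term $f(\one)$. So $\|f\|_n\ge C\,p^{\sum_{m\le n}i_m}$ for a constant $C>0$, and the claim follows.

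For (iii), pick a non-zero point of $p\Zp$ at which $f$ is regular. Its orbit under $[a]$ is an infinite subset of a closed disc, and $f$ is constant on it.
\end{proof}

\subsection{Perrin-Riou maps}
Fix $v\mid p$, so that $F_v=\Qp$, and a Galois-stable lattice $T\subset V$. Put
\[
W_v=H^1(F_v,T\otimes\cO_L[[\Gamma]]^\iota)[1/p].
\]
By \textbf{(H.Mon.)} and local duality, $H^0$ and $H^2$ vanish for every twist of $V|_{G_{\Qp}}$ by a character. Hence $W_v$ is free of rank $2g$ over $\Lambda$, and $W_v(\chi)=H^1(F_v,V_\chi)$. For $\chi$ of finite order, the subspace $H^1_f(F_v,V_\chi)$ has dimension $g$ and is the kernel of the dual exponential map. The Tate pairings are interpolated by a perfect pairing $\langle\ ,\ \rangle_v:W_v\times W_v\to\Lambda$, which is linear in the first variable and $\iota$-linear in the second.

Call $m\in\cH\otimes D$ \emph{tempered} if, for every $h$, its component in the slope $h$ part has order $h$. When $c_v\neq0$, put $e_v=\ord_p(c_v)$. For large $n$, a character of $\Gamma$ of order $p^n$ then has conductor $p^{n-e_v}$ at $v$.

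\begin{theorem}[Perrin-Riou, Loeffler--Zerbes]\label{thm:PR}
Suppose that $c_v\neq0$. There is a $\Lambda$-linear map $\cL_v:W_v\to\cH\otimes D$ with the following properties.
\begin{enumerate}[(a)]
\item Every $\cL_v(x)$ is tempered.
\item If $\chi$ has order $p^n$ with $n$ large, then the map $W_v(\chi)\to D\otimes L(\chi)$ induced by $\cL_v$ has kernel $H^1_f(F_v,V_\chi)$ and image $\vp^{n-e_v}\Fil^0D\otimes L(\chi)$. The map induced at $\one$ is $\psi\circ\exp^*$.
\item There is $u_v\in\Lambda^\times$ with $u_v(\one)=1$ such that $[\cL_v(x),\cL_v(y)^\iota]=u_v\,c_v\,t\,\langle x,y\rangle_v$.
\end{enumerate}
\end{theorem}

In (c), the sign of the Tate pairing is chosen suitably, and in the same way for all $v$.

\begin{proof}
This is a specialization of the two-variable regulator of \cite[Theorem 4.7]{LZ}, which extends the map of \cite{PR94}. Let $G$ be the Galois group over $\Qp$ of the compositum of $\Qp(\mu_{p^\infty})$ and the unramified $\Zp$-extension. The map $G_{F_v}\to\Gamma$ factors through $G$. By the vanishing of $H^0$ and $H^2$ noted above, the Iwasawa cohomology of $V$ for $G$ is projective, and its base change along $G\to\Gamma$ is $W_v$. So the regulator induces a map on $W_v$.

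Its values have coefficients in the completed unramified $\Zp$-extension, and Frobenius acts on them as on the Yager module \cite[\S3.2 and Proposition 4.9]{LZ}. We divide by a generator $\Omega$ of that module with $\Omega(\one)=1$. This is a bounded unit, and the resulting map $\cL_v$ has coefficients in $L$.

Now (a) is \cite[Proposition 4.8]{LZ}. Part (b) is \cite[Theorem 4.15]{LZ}: at a ramified character of finite order and conductor $p^m$, the regulator is a non-zero multiple of $\vp^m\circ\exp^*$. For (c), the reciprocity law \cite[Theorem 4.17]{LZ} says that the pairing of the regulators is $-\sigma_{-1}\ell_0$ times the Iwasawa pairing. Here $\sigma_{-1}$ maps to $1$ in $\Gamma$, and $\ell_0=\log\sigma/\log\chi_\cyc(\sigma)$, for $\sigma$ of infinite order in inertia, maps to $c_vt$. Finally, $u_v=(\Omega\Omega^\iota)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:unram}
Suppose that $c_v=0$. There is a direct summand $W_{v,f}\subset W_v$ such that $W_{v,f}(\chi)=H^1_f(F_v,V_\chi)$ for every $\chi$ of finite order.
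\end{lemma}

\begin{proof}
The prime $v$ is unramified in $F_\infty$ and $A$ has good reduction at $v$. So the norm maps between the groups $\bigoplus_{w\mid v}A(F_{n,w})$ are surjective \cite[\S4]{Maz72}. The Kummer image of their limit therefore spans a submodule of $W_v$ whose image in $W_v(\chi)$ is $H^1_f(F_v,V_\chi)$, for every $\chi$ of finite order. This submodule has rank $g$, and we take $W_{v,f}$ to be its saturation.
\end{proof}

\subsection{Adams operations on Iwasawa cohomology}\label{S:adams}

\begin{defn}
Let $\cM$ be the $\Lambda$-module of tempered $m\in\cH\otimes D$ such that, for all large $n$ and all $\chi$ of order $p^n$,
\[
m(\chi)\in\vp^n\Fil^0D\otimes L(\chi).
\]
We put $\bM=\cK\cdot\cM\subset\cF\otimes D$.
\end{defn}

The characters $\chi$ and $\chi^a$ have the same order. So each $[a]$ preserves $\cM$, and acts semilinearly on $\bM$.

\begin{proposition}\label{prop:M}
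If $c_v\ne0$, then $\vp^{e_v}\cL_v$ induces an isomorphism $W_v\otimes\cK\to\bM$. Moreover, $\bM\otimes_\cK\cF=\cF\otimes D$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:PR}(a) and (b), $\vp^{e_v}\cL_v$ maps $W_v$ into $\cM$. Let $m_1,\dots,m_{2g}$ be the image of a basis. By (c), the matrix $([m_i,m_j^\iota])$ lies in $t\cdot{\rm GL}_{2g}(\cK)$. So the $m_i$ form a basis of $\cF\otimes D$.

Let $m\in\cM$. The slope $h$ part of $D$ pairs only with the slope $1-h$ part, so $[m,m_j^\iota]$ has order $1$. It vanishes at almost all $\chi$, because $\vp^n\Fil^0D$ is isotropic. By Lemma~\ref{lem:series}(i), it lies in $t\cK$. Hence the coordinates of $m$ in the basis $(m_i)$ lie in $\cK$.
\end{proof}

At least one $c_v$ is non-zero, so the proposition applies. Fix a basis of $\bM$ contained in $\cM$. It defines fibres $\bM(\chi)$, and evaluation maps $\bM(\chi)\to D\otimes L(\chi)$. Let $B_\chi\subset\bM(\chi)$ be the kernel of evaluation.

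Any linear map or closed subvariety defined over $\cK$ can be specialized at almost all $\chi$. Two choices made in doing so give the same result at almost all $\chi$. With this convention, the following hold for almost all $\chi$.
\begin{itemize}
\item For each $v$ with $c_v\ne0$, the isomorphism of Proposition~\ref{prop:M} carries $H^1_f(F_v,V_\chi)$ to $B_\chi$. In particular, $\dim B_\chi=g$.
\item For fixed $a$, the operation $[a]$ induces an isomorphism $\bM(\chi^a)\to\bM(\chi)$ that commutes with evaluation. It therefore carries $B_{\chi^a}$ to $B_\chi$.
\end{itemize}

\subsection{Invariant subspaces}\label{S:invariant}

\begin{proposition}\label{prop:invariant}
Let $a\in\Zp^\times$ have infinite order, and let $U\subset\bM^{\otimes r}$ be a $\cK$-subspace stable under $[a]$. Then $U\otimes_\cK\cF=\cF\otimes U_0$ for an $\Sp(D)$-stable subspace $U_0\subset D^{\otimes r}$.
\end{proposition}

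\begin{proof}
Replacing $U$ by its top exterior power, which lies in a higher tensor power of $\bM$, we may assume that $U$ is a line. Choose a generator that is a $\Lambda$-linear combination of tensor products of elements of $\cM$. The ratios of its coordinates in a basis of $D^{\otimes r}$ are fixed by $[a]$. By Lemma~\ref{lem:series}(iii), the generator has the form $f\cdot e$, with $f\in\cH$ and $e\in D^{\otimes r}$. We shall show that $\Sp(D)$ fixes $e$. We are free to enlarge $L$.

\smallskip\noindent\emph{Growth.} The component of $fe$ in the slope $h'$ part has order $h'$. Let $h$ be the least slope in which $e$ has a non-zero component. Then $f$ has order $h$.

\smallskip\noindent\emph{Zeros.} Let $i_n\in\{0,\dots,r\}$ be the least $i$ with $\vp^{-n}e\in\Fil^{-i}D^{\otimes r}$. Let $\chi$ have order $p^n$ with $n$ large, and expand in a local parameter $z$ at $\chi$. Each of the finitely many elements of $\cM$ that occur in $fe$ has constant term in $\vp^n\Fil^0D$. So the coefficient of $z^i$ in $fe$ lies in $\vp^n\Fil^{-i}D^{\otimes r}$. Looking at the leading coefficient, we see that $f$ vanishes to order at least $i_n$ at $\chi$.

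By the Skolem--Mahler--Lech theorem, the set of $n$ with $\vp^{-n}e\in\Fil^{-i}$ is eventually periodic for each $i$. So there are $s\geq1$ and integers $i(j)$, $j\in\ZZ/s$, such that $i_n=i(n\bmod s)$ for large $n$. Lemma~\ref{lem:series}(ii) gives
\begin{equation}\label{eq:count}
\sum_{j\in\ZZ/s}i(j)\le sh .
\end{equation}

\smallskip\noindent\emph{Weak admissibility.} Let $E_j$ be the span of the vectors $\vp^{-n}e$, for $n$ large and $n\equiv j\bmod s$. It is stable under $\vp^{-s}$, hence under $\vp^s$. It follows that $\vp E_{j+1}=E_j$, so the $E_j$ have a common dimension $b$. Also $E_j\subset\Fil^{-i(j)}$, and only slopes $\ge h$ occur in $E_j$.

Let $k/\Qp$ be unramified of degree $s$, and assume that $k\subset L$. Then $\Dcris(V^{\otimes r}|_{G_k})$ is a direct sum of copies of the filtered space $D^{\otimes r}$, indexed by $\ZZ/s$. Frobenius maps copy $j+1$ to copy $j$ by $\vp$. So $D'=\bigoplus_jE_j$ is a sub-$\vp$-module. We compute its Hodge and Newton numbers using dimensions over $L$. Weak admissibility and \eqref{eq:count} give
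\[
-b\sum_ji(j)\ \le\ t_H(D')\ \le\ t_N(D')=\ord_p\det(\vp^s|E_0)\ \le\ -bsh\ \le\ -b\sum_ji(j).
\]
So equality holds throughout. As $t_H(D')=t_N(D')$, we have $D'=\Dcris(V')$ for a $G_k$-subrepresentation $V'\subset V^{\otimes r}$, by \cite{CF}. The first equality shows that the filtration on each $E_j$ has a single jump. Hence ${\rm End}(V')$ is crystalline with all Hodge--Tate weights zero, and so it is unramified. Thus $G_k$ acts on $V'$ through a solvable group.

By \textbf{(H.Mon.)}, the group $\Sp(V)$ preserves $V'$ and acts on it through a solvable group. It therefore acts trivially. The $\Sp(V)$-invariants of $V^{\otimes r}$ are spanned by tensors built from the alternating form, so $\Dcris$ carries them to the $\Sp(D)$-invariants of $D^{\otimes r}$. Hence $\Sp(D)$ fixes each $E_j$ pointwise. Since $e\in E_0$, the proof is complete.
\end{proof}

\subsection{Density of the Bloch--Kato subspaces}

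\begin{theorem}\label{thm:density}
Let $Z\subset\Gr(g,\bM)$ be a closed subvariety defined over $\cK$. Suppose that $B_\chi\in Z(\chi)$ for infinitely many $\chi$ of finite order. Then $Z(\cF)$ contains $\cF\otimes N$ for every Lagrangian subspace $N\subset D$.
\end{theorem}

\begin{proof}
Spread $Z$ out over a localization of $\Lambda$, and let $S$ be the infinite set of $\chi$ with $B_\chi\in Z(\chi)$. Everything is defined over $L$, so $S$ is stable under $\Gal(\overline L/L)$. This group acts on characters by $\chi\mapsto\chi^a$, with $a$ running over an open subgroup of $\Zp^\times$. Fix such an $a$ of infinite order.

Consider the closed subsets of $\Gr(g,\bM)$ whose fibre at $\chi$ contains $B_\chi$ for almost all $\chi\in S$. They are non-empty, and the intersection of two of them is another. So there is a smallest one, $Z'\subset Z$. Since $S$ is stable under $\chi\mapsto\chi^a$ and $[a]$ carries $B_{\chi^a}$ to $B_\chi$, the set $Z'$ is stable under $[a]$.

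For large $k$, the set $Z'$ is the intersection of the Grassmannian with the linear span of $Z'$ in the $k$-th power of the Pl\"ucker embedding. This span is an $[a]$-stable subspace of $\bM^{\otimes gk}$. By Proposition~\ref{prop:invariant}, the base change of $Z'$ to $\cF$ comes from a non-empty, closed, $\Sp(D)$-stable subset $Z_0\subset\Gr(g,D)$.

By Borel's fixed point theorem, $Z_0$ has a geometric point fixed by a Borel subgroup of $\Sp(D)$. Such a subgroup preserves exactly one subspace of dimension $g$, and that subspace is Lagrangian. As $\Sp(D)$ is transitive on Lagrangians, $Z_0$ contains all of them.
\end{proof}

\section{Height pairings and bounds on Selmer groups}

\subsection{Selmer structures attached to a Lagrangian}
Let $\Sigma$ consist of the places of $F$ above $p$ and $\infty$, and those of bad reduction. Put
\[
\bH^i=H^i(F_\Sigma/F,T\otimes\cO_L[[\Gamma]]^\iota)[1/p].
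\]
No twist of $V$ by a character of $\Gamma$ has invariants. So $\bH^1$ is free over $\Lambda$, and there are exact sequences
\begin{equation}\label{eq:control}
0\to\bH^1(\chi)\to H^1(F_\Sigma/F,V_\chi)\to\bH^2[\chi]\to0,
\end{equation}
together with isomorphisms $\bH^2(\chi)\cong H^2(F_\Sigma/F,V_\chi)$. Here $\bH^2[\chi]$ is the part of $\bH^2\otimes L(\chi)$ killed by $\gamma-\chi(\gamma)$. It vanishes for almost all $\chi$.

Let $\chi$ have finite order and let $v\nmid p$. An abelian variety has finite torsion over a non-archimedean local field, so $H^0(F_v,V_\chi)=0$ for finite $v$. By duality and the Euler characteristic formula, $H^2(F_v,V_\chi)$ and $H^1(F_v,V_\chi)$ vanish too. The Selmer group $H^1_f(F,V_\chi)$ is therefore cut out by the conditions at $p$ alone. Global reciprocity, applied at every $\chi$ of finite order, gives
\begin{equation}\label{eq:rec}
\sum_{v\mid p}\langle x_v,y_v\rangle_v=0\qquad(x,y\in\bH^1).
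\end{equation}

\begin{defn}
For a Lagrangian $N\subset D$, put $N_v=\vp^{-e_v}N$ when $c_v\neq0$. Let $d(N)$ be the dimension of the space of $x\in\bH^1\otimes\cF$ such that $\cL_v(x_v)\in\cF\otimes N_v$ when $c_v\ne0$, and $x_v\in W_{v,f}\otimes\cF$ when $c_v=0$.
\end{defn}

\begin{proposition}\label{prop:bound}
For every Lagrangian $N$, we have $\dim H^1_f(F,V_\chi)\le d(N)$ for almost all $\chi$.
\end{proposition}

\begin{proof}
For $B\in\Gr(g,\bM)$, use Proposition~\ref{prop:M} to form the map
\[
\bH^1\otimes\cK\longrightarrow\bigoplus_{c_v\ne0}\bM/B\ \oplus\bigoplus_{c_v=0}(W_v/W_{v,f})\otimes\cK .
\]
The locus $Z$ where its kernel has dimension greater than $d(N)$ is closed and defined over $\cK$. By \eqref{eq:control}, Lemma~\ref{lem:unram} and \S\ref{S:adams}, the kernel of the specialization at $(\chi,B_\chi)$ is $H^1_f(F,V_\chi)$ for almost all $\chi$. If the proposition failed, then $B_\chi\in Z(\chi)$ for infinitely many $\chi$. Theorem~\ref{thm:density} would give $\cF\otimes N\in Z(\cF)$, contrary to the definition of $d(N)$.
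\end{proof}

\subsection{$p$-adic height pairings}\label{S:heights}
Write $\mathcal S=H^1_f(F,V)$. In this subsection we assume that
\begin{equation}\label{eq:fine}
\mathcal S\longrightarrow\textstyle\bigoplus_{v\mid p}H^1(F_v,V)\quad\text{is injective.}
\end{equation}
All local $H^2$ vanish, so Poitou--Tate duality gives $H^2(F_\Sigma/F,V)=0$. Hence $\bH^2$ vanishes after localizing at $\one$, and $\bH^1(\one)=H^1(F_\Sigma/F,V)$. We work over the ring $\cR=L[[t]]$, which contains $\cH$.

Fix a Lagrangian complement $N_0$ of $D_0$, and write $a\mapsto a_0$ for the isomorphism $D/D_0\to N_0$. Given a symmetric bilinear form $\tau$ on $D/D_0$, define $\tau^\sharp:D/D_0\to D_0$ by $[\tau^\sharp a,a']=-\tau(a,a')$, and put
\[
N(\tau)=\{a_0+\tau^\sharp a:\ a\in D/D_0\}.
\]
The map $\tau\mapsto N(\tau)$ is an isomorphism of varieties onto the set of Lagrangians transversal to $D_0$. If $\tau$ is non-degenerate, then $N(x\tau)\to D_0$ as $|x|\to\infty$.

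Define an isomorphism $\lambda:H^1_f(\Qp,V)\to D/D_0$ by
\[
[\lambda(s),\psi\exp^*y]=\langle s,y\rangle\qquad\text{for all }y\in H^1(\Qp,V).
\]
It does not depend on $v$ or on $F_\infty$. Suppose that $c_v\neq0$ and that $x\in W_v\otimes\cR$ lifts $s\in H^1_f(F_v,V)$. By Theorem~\ref{thm:PR}(b), $\cL_v(x)$ is divisible by $t$. Comparing the coefficients of $t$ in Theorem~\ref{thm:PR}(c) gives
\begin{equation}\label{eq:derivative}
\cL_v(x)=t\,b(x)+O(t^2),\qquad b(x)\equiv c_v\lambda(s)\pmod{D_0}.
\end{equation}

Let $\underline\tau=(\tau_v)_{c_v\ne0}$ be a family of symmetric forms on $D/D_0$. Put
\[
W_v(\underline\tau)=\begin{cases}\{x\in W_v\otimes\cR:\ \cL_v(x)\in\cR\otimes N(\tau_v)\}&\text{if }c_v\ne0,\\ W_{v,f}\otimes\cR&\text{if }c_v=0.\end{cases}
\]
This is a direct summand of $W_v\otimes\cR$ whose reduction modulo $t$ is $H^1_f(F_v,V)$. Indeed, when $c_v\neq0$ it is the kernel of a map to $\cR\otimes D/N(\tau_v)$ that is surjective modulo $t$.

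Given $s,s'\in\mathcal S$, choose lifts $x_v\in W_v(\underline\tau)$ of the localizations $s_v$, and a lift $y\in\bH^1\otimes\cR$ of $s'$. The spaces $H^1_f(F_v,V)$ are isotropic, so we may define $h_{\underline\tau}(s,s')\in L$ by
\[
\sum_{v\mid p}\langle x_v,y_v\rangle_v=t\,h_{\underline\tau}(s,s')+O(t^2).
\]
The same isotropy shows that this does not depend on the $x_v$, and \eqref{eq:rec} shows that it does not depend on $y$. We write $h_0$ for the pairing obtained when all $\tau_v=0$.

\begin{proposition}\label{prop:change}
We have $h_{\underline\tau}(s,s')=h_0(s,s')+\sum_{c_v\ne0}c_v\,\tau_v(\lambda(s_v),\lambda(s'_v))$.
\end{proposition}

\begin{proof}
Let $x_v$ and $x_v^0$ be the lifts used for $h_{\underline\tau}$ and $h_0$. We take them to be equal when $c_v=0$. When $c_v\neq0$, we have $b(x_v)\in N(\tau_v)$ and $b(x_v^0)\in N_0$. So \eqref{eq:derivative} gives
\[
b(x_v)-b(x_v^0)=c_v\tau_v^\sharp\lambda(s_v),\qquad b(y_v)\equiv c_v\lambda(s_v')\pmod{D_0}.
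\]
By Theorem~\ref{thm:PR}(c) and $t^\iota=-t$,
\[
\langle x_v-x^0_v,y_v\rangle_v=-t\,c_v[\tau_v^\sharp\lambda(s_v),\lambda(s'_v)]+O(t^2)=t\,c_v\tau_v(\lambda(s_v),\lambda(s'_v))+O(t^2).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:height}
Assume \eqref{eq:fine}. Let $N$ be a Lagrangian such that every $N_v$ is transversal to $D_0$, and write $N_v=N(\tau_v)$. Then, for almost all $\chi$,
\[
\dim H^1_f(F,V_\chi)\le\dim\mathcal S-{\rm rank}\,h_{\underline\tau}.
\]
\end{theorem}

\begin{proof}
The elements $x\in\bH^1\otimes\cR$ with $x_v\in W_v(\underline\tau)$ for all $v\mid p$ form a saturated submodule. Its rank is $d(N)$, since $\cF\subset L((t))$. Its reduction modulo $t$ is therefore a subspace of $\mathcal S$ of dimension $d(N)$. If $s$ is the reduction of such an $x$, we may use the $x_v$ to compute $h_{\underline\tau}(s,\cdot)$, and this vanishes by \eqref{eq:rec}. So $d(N)$ is at most the dimension of the left kernel of $h_{\underline\tau}$. Now apply Proposition~\ref{prop:bound}.
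\end{proof}

\section{Proofs of the main results}

We identify the decomposition groups above $p$ with one another by conjugation in $G_\QQ$. With these identifications, $s_v=(\sigma s)_{v_0}$ for $s\in\mathcal S$ and $v=\sigma^{-1}v_0$.

\subsection{Galois number fields}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Hypothesis \textbf{(H.Inj.)} implies \eqref{eq:fine}. Let $\beta$ be a form on $\mathcal S$ as in \textbf{(H.Orth.)}. The map $s\mapsto\lambda(s_{v_0})$ embeds $\mathcal S$ in $D/D_0$. Extend $\beta$ to a non-degenerate symmetric form $\tau$ on $D/D_0$. Since $\beta$ is invariant,
\[
\tau(\lambda(s_v),\lambda(s'_v))=\beta(s,s')\qquad\text{for every }v\mid p .
\]

Group the non-zero $c_v$ by their valuations. As $\sum c_v\ne0$, there is an integer $e$ for which $c=\sum_{e_v=e}c_v$ is non-zero. For $x\in L$, take $N=\vp^eN(x\tau)$, so that $N_v=\vp^{e-e_v}N(x\tau)$.

If $e_v=e$, then $\tau_v=x\tau$. If $e_v\ne e$, then $N_v$ tends to $\vp^{e-e_v}D_0$ as $|x|\to\infty$. This case arises only when $F_\infty$ is not evenly ramified. The limit is transversal to $D_0$ by \textbf{(H.Tr.)}, because $\psi$ commutes with $\vp$. So for large $|x|$ we have $N_v=N(\tau_v)$, with $\tau_v$ bounded.

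Proposition~\ref{prop:change} now shows that $x^{-1}h_{\underline\tau}\to c\beta$. Hence $h_{\underline\tau}$ is non-degenerate for large $|x|$, and Theorem~\ref{thm:height} gives the vanishing statement. Finally,
\[
\dim_E A(F_n)\otimes\QQ\ \le\ \dim_LH^1_f(F_n,V)=\sum_{\chi^{p^n}=1}\dim H^1_f(F,V_\chi),
\]
which is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
The finiteness of $\Sha(A/F)[p^\infty]$ gives $\mathcal S=A(F)\otimes\Qp$. Averaging a positive definite form on $A(F)\otimes\QQ$ over $\Gal(F/\QQ)$ gives \textbf{(H.Orth.)}. The condition on the closure of $A(F)$ is \textbf{(H.Inj.)}. So Theorem~\ref{thm:A} bounds the Selmer corank and the rank.

Choose a ramified prime $v$ and $w\mid v$ in $F_\infty$. The field $F_{\infty,w}$ is abelian over $\Qp$ and has finite residue field. So the $p$-power torsion of $A(F_{\infty,w})$ is finite by \textbf{(H.Mon.)}, and its prime-to-$p$ torsion is finite by reduction. Let $m$ be the order of the torsion subgroup of $A(F_\infty)$, and choose $n$ such that $A(F_n)$ has maximal rank. For $P\in A(F_\infty)$ and $\sigma\in\Gal(F_\infty/F_n)$, the point $\sigma P-P$ is torsion. Hence $mA(F_\infty)\subset A(F_n)$, and $A(F_\infty)$ is finitely generated.
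\end{proof}

\subsection{Imaginary quadratic fields}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (iii) is a case of Theorem~\ref{thm:A}, as \textbf{(H.Orth.)} always holds for a group of order two.

For (i) and (ii), the map $s\mapsto\lambda(s_\p)$ identifies $\mathcal S^\pm$ with subspaces $P^\pm\subset D/D_0$. If $s$ corresponds to $(a^+,a^-)$, then $\lambda(s_\p)=a^++a^-$ and $\lambda(s_{\p^c})=a^+-a^-$. In particular, \eqref{eq:fine} holds. We have $e_\p=e_{\p^c}$, so we may take $\tau_\p=\tau_{\p^c}=x\tau$ for any symmetric form $\tau$. Proposition~\ref{prop:change} gives $h_{\underline\tau}=h_0+x\beta$, where
\[
\beta(s,s')=(c_\p+c_{\p^c})\big(\tau(a^+,a'^+)+\tau(a^-,a'^-)\big)+(c_\p-c_{\p^c})\big(\tau(a^+,a'^-)+\tau(a^-,a'^+)\big).
\]
For large $|x|$, the rank of $h_{\underline\tau}$ is at least that of $\beta$.

Put $P^0=P^+\cap P^-$, and write $P^\pm=P^0\oplus Q^\pm$. Choose a basis of $D/D_0$ that contains bases of $P^0$, $Q^+$ and $Q^-$.

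For (i), let $\tau$ be the form for which this basis is orthonormal. Then $\beta$ is block diagonal. It has $1\times1$ blocks $c_\p+c_{\p^c}$, and $2\times2$ blocks of determinant
\[
(c_\p+c_{\p^c})^2-(c_\p-c_{\p^c})^2=4c_\p c_{\p^c}.
\]
So $\beta$ is non-degenerate.

For (ii), we have $c_\p+c_{\p^c}=0$. Let $\tau$ make the basis of $P^0$ orthonormal, pair $\min(\dim Q^+,\dim Q^-)$ basis vectors of $Q^+$ with as many of $Q^-$, and be zero otherwise. Then $\tau$ has rank $\min(r^+,r^-)$ on $P^+\times P^-$. So $\beta$ has rank $2\min(r^+,r^-)=\dim\mathcal S-|r^+-r^-|$.

In both cases, Theorem~\ref{thm:height} concludes the proof.
\end{proof}

\subsection{Criteria for large monodromy}\label{S:criteria}
Let $\mathbf G$ be the Zariski closure of the image of $G_{\Qp}$ in $\GSp(V)$.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Here $g=1$ and $\det V=\chi_\cyc$. As $a_p(f)$ is not a unit, $V|_{G_{\Qp}}$ is absolutely irreducible, so $\mathbf G$ is reductive. Its identity component is not central, because the Hodge--Tate weights are distinct. If $\mathbf G$ did not contain ${\rm SL}_2$, then $\mathbf G^\circ$ would be a non-central torus, and $V|_{G_{\Qp}}$ would be isomorphic to its twist by a non-trivial quadratic character. That character would be crystalline, hence unramified, and this would force $a_p(f)=0$. So \textbf{(H.Mon.)} holds.

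By Gross--Zagier \cite{GZ} and Kolyvagin--Logachev \cite{KoL}, each $\mathcal S^\pm$ is zero or is spanned by a point of infinite order in $A_f(K)$. By \cite[Theorem 1.1]{BSW}, such a point has non-zero logarithm with respect to every $E$-eigendifferential. So $\mathcal S^\pm$ injects into $H^1(K_\p,V)$, and Theorem~\ref{thm:B} applies.
\end{proof}

In higher dimension, \textbf{(H.Mon.)} follows from a condition on the reduction of $A$ together with an open dense condition on the Hodge filtration.

\begin{proposition}\label{prop:criterion}
Suppose that
\begin{enumerate}[(a)]
\item all slopes of $D$ lie strictly between $0$ and $1$;
\item the eigenvalues of $\vp$ generate a torsion-free group of rank $g+1$;
\item over $\overline L$, the space $\Fil^0D$ meets every sum of $g$ eigenlines of $\vp$ trivially.
\end{enumerate}
Then \textup{\textbf{(H.Mon.)}} holds.
\end{proposition}

\begin{proof}
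We may enlarge $L$ so that it contains the eigenvalues. By (b), they are distinct, and $\vp$ generates a Zariski dense subgroup of a maximal torus of $\GSp(D)$.

Let $D'$ be a non-zero proper sub-$\vp$-module, of dimension $m$. It is a sum of eigenlines, so $t_H(D')=-\min(m,g)$ by (c). The slopes of $D$ add up to $g$, so $t_N(D')>-\min(m,g)$ by (a). Hence $V|_{G_{\Qp}}$ is absolutely irreducible.

Over $\overline L$, identify $\mathbf G$ with the Tannakian group of $D$. It contains $\vp$, so $\mathbf G^\circ$ contains both $\vp$ and a maximal torus of $\GSp(D)$. A representation of $\mathbf G/\mathbf G^\circ$ is crystalline with finite image, hence unramified. Its Frobenius is trivial, so it is trivial. Thus $\mathbf G$ is connected and irreducible, and has maximal rank in $\GSp_{2g}$. Every proper closed subsystem of the root system $C_g$ gives a subgroup that acts reducibly. So $\mathbf G=\GSp(V)$.
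\end{proof}

\begin{remark}
Fix $\vp$ satisfying \textup{(a)} and \textup{(b)}. Condition \textup{(c)} removes a proper closed subvariety of the Lagrangian Grassmannian. So does each of the conditions in \textup{\textbf{(H.Tr.)}}, as one sees by taking $\Fil^0D$ to be a sum of generic lines in the $g$ hyperbolic planes spanned by pairs of eigenvectors. Both local hypotheses therefore hold for all Hodge filtrations outside a set of measure zero.
\end{remark}

\end{document}
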